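\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\sS}{\mathscr S}
\newcommand{\pa}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\CAT}{\mathrm{CAT}}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Sh}{Sh}

\title{On groups with $S^m$ Bowditch boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a Bowditch boundary $S^m$ forces the Dahmani boundary to be a Sierpinski space exactly when $m\le3$. For every $m\ge4$ we construct a relatively hyperbolic pair with Bowditch boundary $S^m$ none of whose equivariant Dahmani boundaries is a Sierpinski space. The examples come from groups that act cocompactly on $\R^m$ but have no spherical $E\cZ$-boundary.
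\end{abstract}

\section{Sierpinski boundaries for groups with Bowditch boundary $S^m$}

This paper concerns relatively hyperbolic pairs $(G,\cP)$ whose Bowditch boundary $\pa_B(G,\cP)$ is a sphere $S^m$. Throughout, $m\ge2$ and $\cP\neq\varnothing$. The model is the fundamental group of a compact hyperbolic $(m+1)$-manifold with totally geodesic boundary. Its limit set is the \emph{Sierpinski space} $\sS^{m-1}$, obtained from $S^m$ by deleting the interiors of disjoint closed round balls with dense union. For a general pair the limit set is replaced by the \emph{Dahmani boundary} $\pa_D(G,\cP)$, in which the parabolic point of each $P\in\cP$ is blown up to a chosen $\cZ$-boundary $\pa P$ (see \S\ref{s:bdry}).

Tshishiku and Walsh \cite{TW} proved that $\pa_D(G,\cP)$ is the Sierpinski carpet when $m=2$, and asked for the same conclusion in higher dimensions. Since $\cZ$-boundaries are not unique, one can ask this of every Dahmani boundary, or only of a well-chosen one. Call a Dahmani boundary \emph{equivariant} if the action of $G$ on $\pa_B(G,\cP)$ lifts to it. Our main theorem says that the conclusion holds for one more dimension, and that after this no equivariant choice can save it.

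\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item[(i)] If $m\le3$ and $\pa_B(G,\cP)\cong S^m$, then every Dahmani boundary of $(G,\cP)$ is homeomorphic to $\sS^{m-1}$.
\item[(ii)] For each $m\ge4$ there is a relatively hyperbolic pair with $\pa_B(G,\cP)\cong S^m$ that has equivariant Dahmani boundaries, none of which is homeomorphic to $\sS^{m-1}$. For $m\ge5$ the group $G$ can be taken torsion-free.
\end{enumerate}
\end{theorem}

We deduce this from three results. The first decides, in every dimension and with no equivariance assumption, which Dahmani boundaries are Sierpinski spaces.

\begin{theorem}\label{thm:criterion}
Suppose $\pa_B(G,\cP)\cong S^m$. A Dahmani boundary $\pa_D(G,\cP)$ is homeomorphic to $\sS^{m-1}$ if and only if $\pa P\cong S^{m-1}$ for every $P\in\cP$.
\end{theorem}

Each $P\in\cP$ acts properly and cocompactly on the complement of its parabolic point, which is $\R^m$. The second result says that for PL actions this is essentially the only restriction on $P$. Call a group \emph{$m$-Euclidean} if it is virtually torsion-free and acts faithfully, properly and cocompactly by PL homeomorphisms on a PL manifold homeomorphic to $\R^m$.

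\begin{theorem}\label{thm:realize}
Every $m$-Euclidean group $P$ is a peripheral subgroup of a relatively hyperbolic pair with $\pa_B(G,\cP)\cong S^m$. Every group in $\cP$ is isomorphic to a finite-index subgroup of $P$, and $G$ is torsion-free if $P$ is.
\end{theorem}

The third result is the obstruction.

\begin{theorem}\label{thm:nosphere}
For each $m\ge4$ there is an $m$-Euclidean $\CAT(0)$ group $P$ that has no $E\cZ$-boundary homeomorphic to $S^{m-1}$. For $m\ge5$ one can take $P=\pi_1(M)\times\Z^{m-4}$, where $M$ is a fixed closed aspherical $4$-manifold.
\end{theorem}

Thus $M\times T^k$ is covered by Euclidean space for all $k\ge1$, but its deck action never extends to a disk so as to be small at infinity. Extensions of this kind underlie the Farrell--Hsiang approach to the Novikov conjecture \cite{FH,FL}.

{\it Remark.} Two cases are not settled here. Our example for $m=4$ has torsion, and we do not know a torsion-free one. We also do not know whether a Sierpinski space can always be obtained from a non-equivariant choice of boundaries. By Theorems \ref{thm:criterion} and \ref{thm:realize}, that would give a $\cZ$-structure on every $m$-Euclidean group, a substantial case of Bestvina's existence problem \cite{Bes}.

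{\it Relation to earlier work.} Manning--Wang \cite{MW} extended the Poincar\'e duality results of \cite{TW} to all dimensions. The ``if'' direction of Theorem \ref{thm:criterion} is anticipated by a remark in \cite{TW}. The closest earlier work is that of de Souza \cite{dS1,dS2}, whose blow-up point of view we adopt. For his blow-ups he proves the ``if'' direction for equivariant boundaries when $m\ge5$, and for virtually torsion-free hyperbolic peripheral groups when $m=3$. He leaves $m=4$ open, this being the dimension missing from Cannon's characterization of $\sS^{m-1}$ \cite{Can}.

Davis--Januszkiewicz \cite{DJ} found closed manifolds covered by $\R^m$, $m\ge5$, whose visual or Gromov boundary is not a sphere, and Lafont--Tshishiku \cite{LT} gave related examples for Sierpinski spaces. Those results concern one particular boundary, whereas Theorem \ref{thm:nosphere} has to exclude all $E\cZ$-boundaries. Our $M$ is one of Davis's manifolds \cite{Dav1}. The groups in Theorem \ref{thm:realize} come from relative strict hyperbolization \cite{CD,Bel}. Belegradek \cite{Bel} asked whether this procedure ever yields a spherical Bowditch boundary, and \S\ref{s:realize} shows that it does. There we adapt the method of metric spheres from \cite{DJ} to complexes that are not locally finite.

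The main idea is in the proof of Theorem \ref{thm:nosphere}, which has three steps.
\begin{enumerate}
\item If $P$ acts on $X\cong\R^m$ and has a spherical boundary, then the compactification $\ov X$ is a disk.
\item We find a flat $F\subset X$ whose closure must be linked by a cycle in $\pa\ov X$. This is forced by an Euler class when $m\ge5$, and by Smith theory when $m=4$.
\item The same cycle then links arbitrarily large neighborhoods of $F$. We arrange that the complements of these neighborhoods are too complicated for this.
\end{enumerate}

{\it Section outline.} Background is in \S\ref{s:bdry}. Theorems \ref{thm:criterion}, \ref{thm:nosphere} and \ref{thm:realize} are proved in \S\ref{s:criterion}, \S\ref{s:nosphere} and \S\ref{s:realize}, and are combined in \S\ref{s:main}.

\section{Boundaries of groups and of relatively hyperbolic pairs}\label{s:bdry}

Cohomology is \v Cech cohomology throughout.

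\subsection{$\cZ$-structures}

A closed set $Z\subset\ov X$ is a \emph{$\cZ$-set} if there is a homotopy $h_t:\ov X\to\ov X$ with $h_0=\mathrm{id}$ and $h_t(\ov X)\cap Z=\varnothing$ for $t>0$.

\begin{definition}[\cite{Bes,FL,GM}]
A \emph{$\cZ$-structure} on a group $P$ consists of a compact metric absolute retract $\ov X$, a $\cZ$-set $Z\subset\ov X$, and a proper cocompact action of $P$ on $X=\ov X\sm Z$ that satisfies \emph{nullity}: for compact $K\subset X$, the diameter of $gK$ tends to $0$ as $g\to\infty$. It is an \emph{$E\cZ$-structure} if the action extends to $\ov X$. We call $Z$ a $\cZ$-boundary, respectively an $E\cZ$-boundary.
\end{definition}

For example, the visual boundary of a $\CAT(0)$ group is an $E\cZ$-boundary. Since $\ov X$ is contractible,
\begin{equation}\label{eq:coh}
\widetilde H^j(Z)\cong H^{j+1}_c(X).
\end{equation}
We use \emph{boundary swapping} \cite[Thm.\ 1.3]{GM}: if $P$ acts properly and cocompactly on another locally compact absolute retract $X'$, then the same $Z$ compactifies $X'$ to a $\cZ$-structure, which is an $E\cZ$-structure if the original one is. The two structures induce the same topology on $P\cup Z$.

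\subsection{The Dahmani boundary as a blow-up}

Let $E\subset S^m$ be countable and dense. For each $p\in E$, let $D_p$ be a metrizable compactification of $S^m\sm\{p\}$, and let $q_p:D_p\to S^m$ collapse the remainder to $p$. For $F\subset E$ put
\[B_F=\Big\{(x,(x_p))\in S^m\times\prod_{p\in F}D_p\ :\ q_p(x_p)=x\text{ for all }p\in F\Big\}.\]
We call $B=B_E$ the \emph{blow-up} of $S^m$ by the $D_p$. It is the inverse limit of the $B_F$ with $F$ finite.

Now let $(G,\cP)$ be relatively hyperbolic with $\pa_B(G,\cP)\cong S^m$. As in \cite{TW}, $G$ is finitely generated and $\cP$ is a union of finitely many conjugacy classes of infinite subgroups. The parabolic points $*_P$ form a countable dense set, and $P$ acts properly and cocompactly on $\Om_P=\pa_B(G,\cP)\sm\{*_P\}\cong\R^m$ \cite{Bow}. Choose a $\cZ$-boundary $\pa P$ for one group in each conjugacy class and transport it to the others. Boundary swapping gives $\cZ$-structures $\ov\Om_P=\Om_P\cup\pa P$.

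The Dahmani boundary $\pa_D(G,\cP)$ \cite{Dah} is a compact metrizable space, obtained from $\pa_B(G,\cP)$ by replacing each $*_P$ with $\pa P$. The collapsing map $c:\pa_D(G,\cP)\to\pa_B(G,\cP)$ is continuous. A point $\xi\in\pa P$ has a neighborhood basis consisting of the sets
\[(U\cap\pa P)\cup\bigcup_{g\in U\cap P}c^{-1}(g\cdot\Sh_P),\]
where $U$ is a neighborhood of $\xi$ in $P\cup\pa P$ and $\Sh_P\subset\Om_P$ is the shadow of a base vertex. The set $\Sh_P$ is relatively compact in $\Om_P$. See \cite[\S2.3 and Props.\ 13, 17]{TW} for these facts.

\begin{lemma}\label{lem:blowup}
$\pa_D(G,\cP)$ is the blow-up of $S^m$ by the spaces $\ov\Om_P$. If it is equivariant, then each $\pa P$ is an $E\cZ$-boundary. Conversely, $E\cZ$-boundaries yield an equivariant Dahmani boundary.
\end{lemma}

\begin{proof}
Let $c_P:\pa_D(G,\cP)\to\ov\Om_P$ be the identity on $\pa P$ and $c$ elsewhere. By nullity, $g\cdot\Sh_P\to\xi$ in $\ov\Om_P$ as $g\to\xi$, so $c_P$ is continuous. Together the $c_P$ define a continuous bijection onto the blow-up, which is a homeomorphism by compactness. An action of $G$ covering the action on $S^m$ descends to an action of $P$ on the quotient $\ov\Om_P$. Conversely, if each $P$ acts on $\ov\Om_P$, then $G$ acts on the blow-up by permuting the factors.
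\end{proof}

\subsection{Approximation by homeomorphisms}

Let $\beta$ be an open cover of $N$. A proper map $f:M\to N$ is a \emph{$\beta$-equivalence} if there are a map $g:N\to M$ and homotopies $fg\simeq\mathrm{id}$, $gf\simeq\mathrm{id}$ such that each track of the first, and the $f$-image of each track of the second, lies in an element of $\beta$.

\begin{theorem}[$\alpha$-approximation]\label{thm:alpha}
For every open cover $\alpha$ of an $m$-manifold $N$ without boundary there is an open cover $\beta$ such that every $\beta$-equivalence from an $m$-manifold without boundary to $N$ is $\alpha$-close to a homeomorphism.
\end{theorem}

This is due to Chapman--Ferry \cite{CF} for $m\ge5$, Ferry--Weinberger \cite[Thm.\ 4]{FW} for $m=4$, and Jakobsche \cite{Jak} for $m=2,3$ (using the Poincar\'e conjecture). A compactum is \emph{cell-like} if it has the shape of a point, and a proper map is cell-like if all its point preimages are. A cell-like map between $m$-manifolds is a $\beta$-equivalence for every $\beta$ \cite{Daverman}, so it is $\alpha$-close to a homeomorphism for every $\alpha$.

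\section{When $\pa_D(G,\cP)$ is a Sierpinski space (Proof of Theorem \ref{thm:criterion})}\label{s:criterion}

\subsection{Recognizing a disk}

For $m\ge5$ the next lemma is due to Ferry; see \cite[p.\ 479]{BM}.

\begin{lemma}\label{lem:disk}
Let $\ov X$ be a compact metric absolute retract and $Z\cong S^{m-1}$ a $\cZ$-set such that $X=\ov X\sm Z\cong\R^m$. Then $\ov X$ is a closed $m$-disk with boundary $Z$.
\end{lemma}

\begin{proof}
Identify $Z$ with the boundary of the unit disk $D$. Both $\ov X$ and $D$ are absolute retracts, so the identity of $Z$ extends to maps $f:\ov X\to D$ and $g:D\to\ov X$, and there are homotopies $gf\simeq\mathrm{id}$, $fg\simeq\mathrm{id}$ rel $Z$. Since $Z$ is a $\cZ$-set in both spaces, we can choose these maps and homotopies to send the complement of $Z$ into the complement of $Z$.

By a \emph{track} we mean a track of a point of $\intt D$ under $fg\simeq\mathrm{id}$, or the $f$-image of the track of a point of $X$ under $gf\simeq\mathrm{id}$. Write $D(r)$ for the closed disk of radius $r<1$. By compactness, the tracks that meet $D(r)$ all lie in some $D(r')$, and the tracks that miss $D(r)$ have diameter tending uniformly to $0$ as $r\to1$.

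Let $\alpha$ be an open cover of $\intt D$ whose mesh tends to $0$ near $Z$, and take $\beta$ from Theorem \ref{thm:alpha}. Choose $0<s_1<s_2<\cdots\to1$ and $\epsilon_k>0$ so that the following sets lie in elements of $\beta$: the disk $D(s_2)$, and for $k\ge2$ every subset of $\{s_{k-1}\le|x|\le s_{k+1}\}$ of angular diameter less than $\epsilon_k$. Then choose $0<r_1<r_2<\cdots\to1$ so that tracks meeting $D(r_k)$ lie in $D(r_{k+1})$, and tracks missing $D(r_{k-1})$ have angular diameter less than $\epsilon_k$. Let $\theta$ be a radial homeomorphism of $D$ taking radius $r_k$ to radius $s_k$.

The $\theta$-image of every track lies in an element of $\beta$. Hence $\theta f:X\to\intt D$ is a $\beta$-equivalence with inverse $g\theta^{-1}$, and so it is $\alpha$-close to a homeomorphism. By the choice of $\alpha$, this homeomorphism extends by the identity of $Z$ to a continuous bijection $\ov X\to D$.
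\end{proof}

\subsection{Blowing up by disks}

The next statement is in \cite{TW} (with its correction) for $m=2$, and in \cite{dS1} for $m\ne4$. The proof below works for all $m$. It also shows that $\sS^{m-1}$ does not depend on the choice of round balls.

\begin{proposition}\label{prop:sierpinski}
If each $D_p$ is a closed disk with interior $S^m\sm\{p\}$, then the blow-up $B$ is homeomorphic to $\sS^{m-1}$.
\end{proposition}

\begin{proof}
{\bf Step 1} ($\sS^{m-1}$ is such a blow-up). Let $A_1,A_2,\ldots$ be the round balls that define $\sS^{m-1}$. They form a null family, so the map $q$ collapsing each of them to a point has image homeomorphic to $S^m$ \cite[\S8]{Daverman}. Let $D_i$ be the quotient of $S^m\sm\intt A_i$ in which the other balls are collapsed. The map $q:S^m\sm A_i\to S^m\sm q(A_i)$ is cell-like. Approximate it by a homeomorphism, with error in $D_i$ tending to $0$ near $\pa A_i$. Extending by the identity of $\pa A_i$ shows that $D_i$ is a disk. The natural map from $\sS^{m-1}$ to the blow-up by the $D_i$ is a continuous bijection.

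{\bf Step 2} (Any two such blow-ups $B,B'$ are homeomorphic). Scale the metrics on the disks to have summable diameters and use sum metrics, so that all projections are $1$-Lipschitz. We construct increasing finite sets $F_k\subset E$, $F_k'\subset E'$ and homeomorphisms $h_k$ from $B_k=B_{F_k}$ to $B_k'=B'_{F_k'}$, starting with $h_0=\mathrm{id}_{S^m}$.

Given $h_k$ and $p\in E\sm F_k$, take a small round ball $U\subset S^m\sm F_k$ centered at $p$, and a point $p'\in E'\cap\intt h_k(U)$. Add $p$ to $F_k$ and $p'$ to $F'_k$. The preimage of $U$ in $B_{k+1}$ is the region of $D_p$ between $\pa D_p$ and the locally flat sphere $\pa U$. It is homeomorphic to $\pa U\times[0,1]$ by the Schoenflies and annulus theorems, which hold in all dimensions \cite{Kir,Qui}. The same is true of the preimage of $h_k(U)$. So the restriction of $h_k$ to the complement of $\intt U$ extends to a homeomorphism $h_{k+1}$. Writing $\pi,\pi'$ for the projections to level $k$, we can make
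\[d(\pi'h_{k+1},h_k\pi)<\epsilon_k,\qquad d(\pi h_{k+1}^{-1},h_k^{-1}\pi')<\epsilon_k\]
for any given $\epsilon_k>0$ by taking $U$ small. Alternating the roles of $B$ and $B'$, we arrange that $\bigcup F_k=E$ and $\bigcup F'_k=E'$.

Choose the $\epsilon_k$ inductively so that $\delta_k=\sum_{j\ge k}\epsilon_j\le2^{-k}$, and so that $h_k^{\pm1}$ send $\delta_k$-close points to $2^{-k}$-close points. Let $\pi_k,\pi'_k$ be the projections from $B,B'$ to level $k$. The maps $h_k\pi_k$ and $h_k^{-1}\pi_k'$ converge uniformly in each coordinate to maps $H:B\to B'$ and $H':B'\to B$, with $d(\pi_k'H,h_k\pi_k)\le\delta_k$ and $d(\pi_kH',h_k^{-1}\pi'_k)\le\delta_k$. Then $d(\pi_kH'H,\pi_k)\le2^{1-k}$ for all $k$, so $H'H=\mathrm{id}$. Likewise $HH'=\mathrm{id}$.
\end{proof}

\subsection{Locating the peripheral spheres}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If each $\pa P$ is a sphere, apply Lemmas \ref{lem:blowup} and \ref{lem:disk} and Proposition \ref{prop:sierpinski}.

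Conversely, identify $\pa_D(G,\cP)$ with $\sS=S^m\sm\bigcup\intt A_i$, and fix $P\in\cP$. By \eqref{eq:coh}, every peripheral boundary is connected and $H^{m-1}(\pa P)=\Z$. So $c$ has connected fibers, and $\sS\sm\pa P=c^{-1}(\Om_P)$ is connected. By Alexander duality $S^m\sm\pa P$ has exactly two components. One contains $\sS\sm\pa P$. The other misses $\sS$, so it equals $\intt A_i$ for some $i$. Thus $S=\pa A_i$ lies in $\pa P$. By Alexander duality again, restriction $H^{m-1}(\pa P)\to H^{m-1}(S)$ is an isomorphism.

Suppose there is a point $a\in\pa P\sm S$. In $\ov\Om_P$, push $S$ into $\Om_P$ by the $\cZ$-set homotopy and contract it there. This null-homotopy has compact image missing $a$, so it misses some $x\in\Om_P$. But $H^{m-1}(\ov\Om_P\sm\{x\})\to H^{m-1}(\pa P)$ is an isomorphism, since it can be identified with $H^m(\Om_P,\Om_P\sm\{x\})\to H_c^m(\Om_P)$. Hence restriction from $\pa P$ to $S$ is zero, a contradiction. Therefore $\pa P=S$.
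\end{proof}

\section{Groups with no spherical boundary (Proof of Theorem \ref{thm:nosphere})}\label{s:nosphere}

Suppose $P$ acts properly and cocompactly on $X\cong\R^m$ and has an $E\cZ$-boundary $Z\cong S^{m-1}$. By boundary swapping and Lemma \ref{lem:disk}, the action extends to a disk $\ov X=X\cup Z$ and satisfies nullity. We will construct actions for which this is impossible.

\subsection{Linking at infinity}

\begin{lemma}\label{lem:link}
Let $\ov X$ be an $m$-disk with interior $X$ and boundary $Z$. Let $F\subset X$ be a closed subset homeomorphic to $\R^k$, where $1\le k\le m-2$, with closure $\ov F=F\cup\Lambda$. If $H_c^k(F;\Q)\to H^k(\ov F;\Q)$ is zero, then
\[H_{m-k-1}(Z\sm\Lambda;\Q)\to H_{m-k-1}(\ov X\sm\ov F;\Q)\cong H_{m-k-1}(X\sm F;\Q)\cong\Q\]
is onto.
\end{lemma}

\begin{proof}
The space $U=\ov X\sm\ov F$ is a manifold with interior $X\sm F$ and boundary $Z\sm\Lambda$. Consider the commutative square whose horizontal maps are connecting homomorphisms:
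\[\begin{array}{ccc}
H^k_c(F)&\longrightarrow&H_c^{k+1}(X\sm F)\\
\downarrow&&\downarrow\\
H^k(\ov F)&\longrightarrow&H_c^{k+1}(U).
\end{array}\]
The top map is an isomorphism because $k+1<m$. The left map is zero, so the right map is zero. By Lefschetz duality the right map is $H_{m-k-1}(U)\to H_{m-k-1}(U,\pa U)$. The lemma follows from the exact sequence of $(U,\pa U)$.
\end{proof}

\subsection{Reflection groups}\label{s:davis}

We recall Davis's construction \cite{Dav1}, \cite[Chs.\ 8, 10, 11]{Dav2}. Let $K$ be a contractible PL $4$-manifold with boundary, possibly noncompact, and let $L$ be a flag PL triangulation of $\pa K$. Let $W$ be the right-angled Coxeter group with nerve $L$. Gluing copies $wK$ of $K$, for $w\in W$, along the cells dual to the vertices of $L$ produces a contractible PL $4$-manifold $\cU$. These \emph{chambers} form a locally finite family.

Enumerate $W$ as $w_1=1,w_2,\ldots$ so that $w$ comes after $ws$ whenever $s$ is a generator and $ws$ is shorter than $w$. Put $T_n=w_1K\cup\cdots\cup w_nK$. Then $w_{n+1}K$ meets $T_n$ in a PL $3$-disk lying in the boundary of each. So $T_n$ is a boundary connected sum of $n$ copies of $K$. Retracting each new chamber onto its attaching disk gives retractions
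\begin{equation}\label{eq:retract}
r_n:\cU\to T_n\quad\text{with}\quad r_n(\cU\sm\intt T_n)=\pa T_n.
\end{equation}

\subsection{The case $m\ge5$}

Let $K$ be a compact contractible PL $4$-manifold whose boundary is not simply connected \cite{Maz}. Let $L$ be the barycentric subdivision of a triangulation of $\pa K$ with $a$ vertices and $b$ tetrahedra. The commutator subgroup $\Gamma<W$ has finite index and acts freely on $\cU$, and $M=\cU/\Gamma$ is a closed oriented aspherical $4$-manifold.

If $L$ has $f_i$ simplices of dimension $i$, then $f_2=2f_3$, $f_1=f_0+f_3$, $f_3=24b$ and $f_0=2a+4b$. Hence
\[\frac{\chi(M)}{[W:\Gamma]}=1-\frac{f_0}2+\frac{f_1}4-\frac{f_2}8+\frac{f_3}{16}=1+\frac{b-a}2.\]
Each vertex lies in at least four tetrahedra, so $b\ge a$ and $\chi(M)\neq0$.

Let $k=m-4\ge1$, $P=\Gamma\times\Z^k$ and $X=\cU\times\R^k$. By Stallings \cite{Sta}, $X\cong\R^m$. Thus $P$ is a torsion-free $m$-Euclidean group, and it is $\CAT(0)$ because $W$ is. Suppose the action extends to a disk $\ov X=X\cup Z$ and satisfies nullity. Fix $u_0\in\intt K$, let $F=\{u_0\}\times\R^k$, and write $\ov F=F\cup\Lambda$. We identify $F$ with $\R^k$.

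{\bf Step 1} (Translates of $F$ have the same limit set). For compact $C\subset\cU$, each set $C\times\{f\}$ lies in a $\Z^k$-translate of $C\times[0,1]^k$. So its diameter tends to $0$ as $f\to\infty$. It follows that the closure of $C\times\R^k$ meets $Z$ exactly in $\Lambda$, and that the map
\[\sigma:\cU\times\ov F\to\ov X,\qquad\sigma(u,f)=(u,f)\ \ (f\in F),\qquad\sigma(u,\lambda)=\lambda\ \ (\lambda\in\Lambda),\]
is continuous. Let $\Gamma$ act trivially on the factor $\ov F$. Then $\sigma$ is $\Gamma$-equivariant on the dense set $\cU\times F$, and hence everywhere.

{\bf Step 2} (The Euler class). We use rational coefficients. The space $\mathcal E=\cU\times_\Gamma\ov X$ is a disk bundle over $M$, so $H^m(\mathcal E)=H^m(M)=0$. By Step 1 there is a map
\[s:M\times\ov F\to\mathcal E,\qquad s([u],f)=[u,\sigma(u,f)].\]
The interior of $\mathcal E$ is $(\cU\times_\Gamma\cU)\times\R^k$. It contains $M_0=\Delta_M\times\{0\}$, where $\Delta_M\cong M$ is the diagonal. The Thom class of $M_0$ is $t=t_M\times\omega\in H^m(\mathcal E,\mathcal E\sm M_0)$, where $t_M$ is the Thom class of $\Delta_M$ and $\omega$ generates $H^k(\R^k,\R^k\sm\{0\})$.

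We have $s^{-1}(M_0)=M\times\{0\}$, and on $M\times\R^k$ the map $s$ is the diagonal times the identity. The class $t_M$ restricts on the diagonal to the Euler class $e$ of $M$. Hence $s^*t=e\times\omega$. Let $\ov\omega$ be the image of $\omega$ in $H^k(\ov F)$. Since $t$ maps to zero in $H^m(\mathcal E)$, we get $e\times\ov\omega=0$ in $H^m(M\times\ov F)$. As $\chi(M)\ne0$, the K\"unneth formula gives $\ov\omega=0$. This is the hypothesis of Lemma \ref{lem:link}.

{\bf Step 3} (Counting generators). By Lemma \ref{lem:link} there are a finite connected complex $J$, a map $J\to Z\sm\Lambda$, and a class $z\in H_3(J;\Z)$ whose image in
\[H_3(\ov X\sm\ov F)\cong H_3(\cU\sm\{u_0\})\cong\Z\]
is an integer $d\neq0$. Fix $n$. By Step 1 the image of $J$ misses the closure of $T_n\times\R^k$, so a small push moves it into $(\cU\sm T_n)\times\R^k$. By excision, $H_3(\cU\sm\intt T_n)\cong H_3(\cU\sm\{u_0\})$ is generated by $[\pa T_n]$. Projecting to $\cU$ and applying \eqref{eq:retract}, we obtain a map $J\to\pa T_n$ that sends $z$ to $\pm d\,[\pa T_n]$.

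Lifting this map to the corresponding cover shows that the image of $\pi_1(J)$ has index at most $|d|$. So $\pi_1(\pa T_n)$ is generated by at most $\operatorname{rank}\pi_1(J)+|d|$ elements, a bound independent of $n$. But $\pi_1(\pa T_n)$ is a free product of $n$ copies of $\pi_1(\pa K)\neq1$. For large $n$ this contradicts Grushko's theorem. \qed

\subsection{The case $m=4$}

Here $F$ will be a line fixed by an involution, and the obstruction is that no $2$-sphere far from $F$ links it.

{\it The chamber.} Let $H\subset\R^3$ be a genus two handlebody made of a cube centered at $0$ and two disjoint solid tori $J$ and $-J$ attached to opposite faces. It is invariant under $\tau(x)=-x$. Let $J'\subset\intt J$ be a regular neighborhood of a Whitehead curve. Joining $J'$ to $-J'$ by a thin symmetric tube through $0$ gives the image of a $\tau$-equivariant PL embedding $\phi:H\to\intt H$ with $\phi(J)=J'$ and $\phi(0)=0$. The map $\phi$ is null-homotopic, because the Whitehead curve is null-homotopic in $J$.

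Let $\cH=\bigcup_{j\in\Z}H_j$ be the direct limit of copies $H_j$ of $H$ under $\phi$, and let $J_j\subset H_j$ be the copy of $J$. The contractible $3$-manifold $\cH$ carries the involution $\tau$, which fixes only $0$, and a commuting shift $g$ with $g(H_j)=H_{j+1}$. Define
\[K=\bigcup_{j\in\Z}H_j\times[j,j+1]\subset\cH\times\R,\qquad K^{(n)}=\bigcup_{|j|\le n}H_j\times[j,j+1].\]
Each $K^{(n)}$ collapses to $H_n$, hence to a graph, and is null-homotopic in $K^{(n+1)}$. So $K$ is a contractible PL $4$-manifold with boundary. The maps $g(x,t)=(gx,t+1)$ and $\tau(x,t)=(\tau x,t)$ generate a proper cocompact action of $\Z\times\Z/2$ on $K$, which is free on $\pa K$. The fixed set of $\tau$ is the line $F=\{0\}\times\R\subset\intt K$.

\begin{lemma}\label{lem:aspherical}
Every map $S^2\to\pa K$ is null-homologous in $K\sm F$.
\end{lemma}

\begin{proof}
Projection to $\cH$ induces an isomorphism $H_2(K\sm F)\to H_2(\cH\sm\{0\})\cong\Z$, and it sends $\pa K$ into $O=\cH\sm\bigcap_jH_j$. If the lemma fails, then the kernel of $\pi_2(O)\to H_2(\cH\sm\{0\})$ is a proper $\pi_1$-invariant subgroup. By the sphere theorem \cite[Thm.\ 4.3]{Hem}, some embedded sphere in $O$ is not in this kernel. It lies in $H_n\sm H_{-n}$ for some $n$, and it bounds a ball in the handlebody $H_n$. This ball contains $0$, hence $H_{-n}$, hence $J_{-n}$.

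Attach a $2$-handle to $H_n$ along a longitude of $-J_n$. The result is a solid torus having the same core as $J_n$, in which $J_{-n}$ lies in a ball. But the Whitehead curve has geometric index $2$, and geometric index is multiplicative \cite{Sch}. So $J_{-n}$ has index $2^{2n}\neq0$, a contradiction.
\end{proof}

{\it The group.} Let $L$ be the lift to $\pa K$ of a flag PL triangulation of $\pa K/\langle g,\tau\rangle$. Put $X=\cU$ and $P=W\rtimes\langle g,\tau\rangle$. Then $P$ acts faithfully, properly and cocompactly on $X$. Let $S$ be the vertex set of $L$. The kernel of the natural map $P\to(\Z/2)^{S/\langle g\rangle}\rtimes\langle\tau\rangle$ acts freely on $X$, so $P$ is virtually torsion-free.

To see that $X\cong\R^4$, note that any compact set lies in some $w_1K^{(n)}\cup\cdots\cup w_jK^{(n)}$. For $n$ large compared with $j$, this union is a boundary connected sum of copies of $K^{(n)}$, so it is a regular neighborhood of a graph. In a simply connected PL $4$-manifold any finite graph can be isotoped into a ball, by general position. Thus every compact subset of $X$ lies in an open $4$-cell, and $X\cong\R^4$ by \cite{Br2}. So $P$ is $4$-Euclidean.

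To see that $P$ is $\CAT(0)$, choose compact intervals $I_s$, $s\in S$, with integer endpoints, such that $I_{gs}=I_s+1$, $I_{\tau s}=I_s$, and $I_s\cap I_t\neq\varnothing$ when $s,t$ are adjacent. For a simplex $\sigma$ of $L$ let $I_\sigma=\bigcap_{s\in\sigma}I_s\neq\varnothing$, and let $I_\varnothing=\R$. In the product of the Davis cube complex of $W$ with $\R$, take the union of the sets $c\times I_\sigma$, where $c$ is a cube of type $\sigma$. This is a locally finite cube complex on which $P$ acts properly and cocompactly. It is contractible, since the preimage of each cube of the Davis complex is contractible. Its vertex links are flag, since $L$ is flag and a point or edge of $\R$ lies in $I_\sigma$ exactly when it lies in $I_s$ for each $s\in\sigma$. So it is $\CAT(0)$.

{\it The obstruction.} Suppose the action extends to a disk $\ov X=X\cup Z$ and satisfies nullity. By Smith theory \cite[Ch.\ III]{Bre}, the fixed sets $X^\tau$ and $\ov X^\tau$ are mod $2$ acyclic. The line $F$ is open and closed in $X^\tau$, so $X^\tau=F$. The exact sequence of $(\ov X^\tau,Z^\tau)$ then shows that $Z^\tau$ has the mod $2$ cohomology of $S^0$. The fixed set of an involution of $S^3$ is a sphere \cite{Smi}, so $Z^\tau$ consists of two points. Each end of $F$ converges to one of them, and both are reached because $\ov X^\tau$ is connected. Hence $\ov F$ is an arc with endpoints $\Lambda=Z^\tau$.

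In particular $H^1(\ov F)=0$. By Lemma \ref{lem:link}, a $2$-sphere in $Z$ separating the two points of $\Lambda$ is nonzero in $H_2(\ov X\sm\ov F)$. The chamber $K$ is the union of the $\langle g\rangle$-translates of a compact set meeting $F$, so by nullity its closure meets $Z$ only in $\Lambda$. We can therefore push the sphere into $X\sm K$.

Now apply $r_1$ from \eqref{eq:retract}. It retracts $X\sm F$ onto $K\sm F$, and the inclusion $K\sm F\to X\sm F$ is an isomorphism on $H_2$ by excision. So we obtain a map $S^2\to\pa K$ that is nonzero in $H_2(K\sm F)$. This contradicts Lemma \ref{lem:aspherical} and completes the proof of Theorem \ref{thm:nosphere}. \qed

\section{Prescribing a peripheral subgroup (Proof of Theorem \ref{thm:realize})}\label{s:realize}

\subsection{A $\CAT(-1)$ complex}

Let $P$ act on $X\cong\R^m$ as in the definition of an $m$-Euclidean group. Choose a torsion-free normal subgroup $P_0$ of finite index, with $P_0=P$ if $P$ is torsion-free. The finite group $A=P/P_0$ acts on the closed PL manifold $N=X/P_0$. Let $L$ be the barycentric subdivision of an invariant PL triangulation of $N$. It is flag, and its vertices are colored by $0,\ldots,m$ according to dimension.

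Let $C\subset[0,1]^{L^{(0)}}$ be the union of the vertices and of the faces whose free coordinates span a simplex of $L$. Every vertex of $C$ has link $L$. Summing the coordinates of each color mod $2$ on vertices, and extending affinely over cubes, folds $C$ onto $[0,1]^{m+1}$. The group $A$ acts on $C$, fixes the origin, and preserves the folding.

Charney--Davis \cite[\S\S6--7]{CD} construct a compact connected hyperbolic manifold with right-angled corners $R$ and a face-preserving map $R\to[0,1]^{m+1}$, with the property that the fiber product $Q=C\times_{[0,1]^{m+1}}R$ is a piecewise hyperbolic complex with the same links as $C$. Thus $Q$ is locally $\CAT(-1)$, and it is a PL manifold away from finitely many points with link $L$.

Remove those points and pass to the universal cover $Y^\circ$. Let $G$ be the group of all lifts of elements of $A$, and let $Y=Y^\circ\cup V$ be the metric completion. The universal cover of $L$ is flag. So by the developability theorem \cite[III.$\mathcal C$.4.17]{BH}, each $v\in V$ has link the universal cover of $L$, and $Y$ is $\CAT(-1)$; see also \cite{Bel} and \cite[\S3.2]{LR}. After subdividing $R$ we have the following.
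\begin{enumerate}
\item[(a)] $Y$ is a complete $\CAT(-1)$ complex built from finitely many isometry types of hyperbolic simplices, and $G$ acts cocompactly on it.
\item[(b)] $Y^\circ$ is a connected PL $(m+1)$-manifold on which $G$ acts properly.
\item[(c)] For $v\in V$, the link $\Lk(v)$ is a PL manifold homeomorphic to $\R^m$, on which the stabilizer $G_v$ acts properly and cocompactly.
\end{enumerate}
Each $G_v$ is isomorphic to a group between $P_0$ and $P$, and $G_v\cong P$ when $v$ lies over the origin of $C$. If $P=P_0$ then $G$ is torsion-free, because it acts freely on $Y^\circ$ and a finite subgroup fixes a point of $Y$.

We will topologize $\Delta=V\cup\pa_\infty Y$ and prove two statements.

\begin{proposition}\label{prop:convergence}
$G$ acts on $\Delta$ as a convergence group. The points of $V$ are bounded parabolic and the remaining points are conical.
\end{proposition}

\begin{proposition}\label{prop:sphere}
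$\Delta\cong S^m$.
\end{proposition}

The set $V$ has finitely many orbits, and its stabilizers are finitely generated. Given the two propositions, Yaman's theorem \cite{Yam} says that $G$ is hyperbolic relative to $\cP=\{G_v:v\in V\}$ with Bowditch boundary $\Delta$. This proves Theorem \ref{thm:realize}.

\subsection{Compactifying $Y$}

Let $\ov Y=Y\cup\pa_\infty Y$ and fix $o\in Y^\circ$. Let $\rho_r(x)$ be the point of $[o,x]$ at distance $\min(r,d(o,x))$ from $o$. For $y\in Y$, let $\log_y:\ov Y\sm\{y\}\to\Lk(y)$ record the initial direction of the geodesic from $y$. Links carry their path metrics, and $y$ is an interior point of $[x,x']$ if and only if $d(\log_yx,\log_yx')\ge\pi$.

Say that $x_n$ \emph{escapes at} $v\in V$ if $\log_vx_n\to\infty$ in $\Lk(v)$. We will use the following consequence repeatedly:
\begin{equation}\label{eq:escape}
\text{if $x_n$ escapes at $v$ and $\log_vy_n$ is bounded, then $v\in[y_n,x_n]$ for large $n$.}
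\end{equation}

The cone topology on $\ov Y$ is not compact, so we coarsen it, following Bowditch's treatment of fine graphs \cite{Bow}. Declare $U$ to be open if it is open in the cone topology and, for each $v\in U\cap V$, it contains $\log_v^{-1}(\Lk(v)\sm C)$ for some compact $C$. From now on $\ov Y$ has this $G$-invariant topology.

By \eqref{eq:escape}, small balls in $Y^\circ$ and the standard cone neighborhoods of points of $\pa_\infty Y$ remain open. So do the sets $B(v,\epsilon)\cup\log_v^{-1}(\Lk(v)\sm C)$ for small $\epsilon$, and these form a neighborhood basis at $v$. It follows that $\ov Y$ is second countable and Hausdorff. A convergent sequence has a subsequence that either converges in the cone topology or escapes at its limit. Using \eqref{eq:escape} again, we see that the maps $\log_y$ and $\rho_r$ remain continuous.

\begin{lemma}
$\ov Y$ is compact and metrizable, and so is its closed subset $\Delta$.
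\end{lemma}

\begin{proof}
It suffices to find a convergent subsequence of a given sequence $x_n$. Let $T$ be the supremum of the $r$ for which $\{\rho_r(x_n)\}$ is metrically precompact. If $T=\infty$, a subsequence converges in the cone topology by Arzel\`a--Ascoli. If $T<\infty$, then $\{\rho_T(x_n)\}$ is precompact by completeness. For small $\epsilon$, its $\epsilon$-neighborhood is covered by finitely many closed conical balls, each either compact or centered at a point of $V$. The set $\{\rho_{T+\epsilon}(x_n)\}$ lies in this neighborhood and is not precompact, so a subsequence of it escapes at some $v$. By \eqref{eq:escape}, the corresponding subsequence of $x_n$ escapes at $v$.
\end{proof}

\subsection{The convergence action (Proof of Proposition \ref{prop:convergence})}

{\it Claim.} Suppose $x_n\to x$ and $y_n\to y$ in $\ov Y$, with $x,y\in\Delta$. If $x\neq y$, then after passing to a subsequence the geodesics $[x_n,y_n]$ meet a fixed compact subset of $Y^\circ$. If $x=y$, they eventually miss every compact subset of $Y^\circ$.

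{\it Proof of Claim.} Let $x\ne y$. If $x_n$ escapes at $x$, then $x\in[x_n,y_n]$ for large $n$ by \eqref{eq:escape}, and we replace $x_n$ with $x$. Do the same for $y_n$. Now both sequences converge in the cone topology. Since $Y$ is $\CAT(-1)$, the geodesics come arbitrarily close to any point of $[x,y]\cap Y^\circ$.

If $x=y\in\pa_\infty Y$, the geodesics leave every bounded set. If $x=y\in V$, suppose that $p_n\in[x_n,y_n]$ converges to a point of $Y^\circ$. By \eqref{eq:escape}, each of $[p_n,x_n]$ and $[p_n,y_n]$ contains a point converging metrically to $x$. Since $p_n$ lies between these two points, $p_n\to x$, a contradiction. \qed

Let $g_n\in G$ be distinct. Passing to a subsequence, $g_no\to\alpha$ and $g_n^{-1}o\to\beta$, with $\alpha,\beta\in\Delta$ by (b). We show that $g_n\xi_n\to\alpha$ whenever $\xi_n\to\xi\neq\beta$ in $\Delta$. It is enough to do so along a subsequence. By the Claim there are points $p_n\in[g_n^{-1}o,\xi_n]$ in a fixed compact subset of $Y^\circ$. Then $g_np_n\in[o,g_n\xi_n]$, and $g_np_n$ is joined to $g_no$ by a path of bounded length that stays a definite distance from $V$.

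If $\alpha\in\pa_\infty Y$, it follows that $g_np_n\to\alpha$ and hence $g_n\xi_n\to\alpha$. If $\alpha\in V$, then $g_no$ escapes at $\alpha$. So does $g_np_n$, because $\log_\alpha$ is uniformly Lipschitz along the paths above. By \eqref{eq:escape}, $g_n\xi_n$ escapes at $\alpha$ too. Thus $G$ is a convergence group.

For $v\in V$, the $G_v$-equivariant map $\log_v:\Delta\sm\{v\}\to\Lk(v)$ is proper, since $\Delta$ is compact and a sequence in $\Delta\sm\{v\}$ converging to $v$ escapes at $v$. By (c), $G_v$ acts properly and cocompactly on $\Delta\sm\{v\}$. So $v$ is bounded parabolic.

For $\xi\in\pa_\infty Y$, choose $p_n\in[o,\xi]$ tending to $\xi$ and staying a definite distance from $V$. Choose $g_n$ with $g_np_n$ in a fixed compact subset of $Y^\circ$. Then $g_n^{-1}o\to\xi$. Pass to a subsequence with $g_no\to\alpha$ and $g_n\xi\to\alpha'$. By the Claim $\alpha\ne\alpha'$, while $g_n\eta\to\alpha$ for all $\eta\in\Delta\sm\{\xi\}$. So $\xi$ is conical. \qed

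\subsection{Metric spheres (Proof of Proposition \ref{prop:sphere})}

Let $S_r$ be the metric sphere of radius $r$ about $o$. Call $r$ \emph{regular} if $S_r$ misses $V$ and is a topological $m$-manifold.

{\bf Step 1} (All but countably many radii are regular). Let $D\subset Y^\circ$ be a compact PL $(m+1)$-ball. The union of the geodesics from $o$ to $D$ is metrically compact, and by \eqref{eq:escape} no sequence in it escapes. So it lies in a finite subcomplex. Simplices are convex in $Y$, so $d(o,x)$, for $x\in D$, is the minimum length of a broken geodesic with a bounded number of segments, each lying in a simplex of this subcomplex. In the Klein model the exponential of the distance is semialgebraic. Hence $f=e^{d(o,\cdot)}$ is a continuous semialgebraic function on $D$, by the Tarski--Seidenberg theorem.

By Shiota \cite{Shi}, $D$ has a subanalytic triangulation for which $f$ is linear on simplices. This triangulation is a PL ball, because subanalytically homeomorphic polyhedra are PL homeomorphic \cite{SY}. So all but finitely many level sets of $f$ meet $\intt D$ in an $m$-manifold. The interiors of countably many such balls cover $Y^\circ$, and $V$ is countable. This completes Step 1.

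For regular $r$ define
\[\Sigma_r=S_r\cup\{v\in V:d(o,v)<r\}.\]
This set is closed in $\ov Y$ by \eqref{eq:escape}. It is finite-dimensional, being a countable union of points and compact subsets of a manifold. The map $\rho_r$ sends $\Delta$, and each $\Sigma_s$ with $s>r$, to $\Sigma_r$. A compatible sequence of points either stabilizes at a point of $V$ or determines a ray from $o$. Hence
\begin{equation}\label{eq:limit}
\Delta=\varprojlim\Sigma_{r_i}
\end{equation}
for any increasing sequence of regular radii $r_i\to\infty$.

{\bf Step 2} (The bonding maps are cell-like). Fix a regular $s$. For $y\in Y$ with $0<d(o,y)<s$, let $\Phi(y)=\{x\in\Sigma_s:y\in[o,x]\}$. The fibers of $\rho_r:\Sigma_s\to\Sigma_r$ are the sets $\Phi(y)$ for $y\in S_r$, together with single points of $V$. We show that every $\Phi(y)$ is cell-like.

Let $\Lk^+(y)$ be $\Lk(y)$ if $y\notin V$, and its one-point compactification if $y\in V$. In both cases $\Lk^+(y)\cong S^m$. Let $\Theta(y)\subset\Lk^+(y)$ be the complement of the open $\pi$-ball about $\log_yo$. In a compact piecewise spherical $\CAT(1)$ PL $m$-manifold, an open $\pi$-ball is an open $m$-cell \cite[Lem.\ 3b.1]{DJ}. This also applies when $y\in V$, since the ball then projects homeomorphically to a $\pi$-ball in $L$. By the Schoenflies theorem, $\Theta(y)$ is cell-like.

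Consider $\log_y:\Phi(y)\to\Theta(y)$, where $\log_y(y)=\infty$ if $y\in V$. The fiber over $\infty$ is $\{y\}$. A geodesic leaving $y$ in a direction $u\in\Theta(y)\cap\Lk(y)$ starts in an open simplex. It cannot branch inside that simplex, since a direction tangent to the simplex has a unique antipode in the link. So it continues uniquely until it leaves the open simplex at a point $y'$. The fiber over $u$ is a single point if $d(o,y')\ge s$, and is $\Phi(y')$ otherwise.

A cell-like map between finite-dimensional compacta is a shape equivalence \cite{She}. So if $\Phi(y)$ is not cell-like, then some $\Phi(y')$ is not cell-like. Iterating, we get points $y,y',y'',\ldots$ on a geodesic from $o$ of length at most $s$, at each of which after the first the geodesic leaves an open simplex. These points converge. Near their limit the geodesic is radial in a conical neighborhood, so it stays in one open simplex. This contradiction completes Step 2.

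{\bf Step 3} ($\Sigma_s$ is a manifold). The non-manifold points of $\Sigma_s$ form a compact subset of the countable set $V$. If this subset is nonempty, it has an isolated point $v$. Choose a neighborhood of infinity $O\cong S^{m-1}\times(0,\infty)$ in $\Lk(v)\cong\R^m$ so small that $O\subset\Theta(v)$ and $O'=\Sigma_s\cap\log_v^{-1}(O)$ consists of manifold points. By Step 2, $\log_v:O'\to O$ is a cell-like map between $m$-manifolds. By Theorem \ref{thm:alpha} it is within bounded distance of a homeomorphism. That homeomorphism extends to a homeomorphism from the neighborhood $O'\cup\{v\}$ of $v$ to $O\cup\{\infty\}\cong\R^m$, a contradiction.

Thus the bonding maps in \eqref{eq:limit} are cell-like maps between closed $m$-manifolds, and so they are uniform limits of homeomorphisms. For small $r_1$ we have $\Sigma_{r_1}\cong S^m$. By Brown's theorem \cite{Br1}, an inverse limit of copies of $S^m$ under such maps is $S^m$. \qed

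\section{The dichotomy (Proof of Theorem \ref{thm:main})}\label{s:main}

\begin{proof}[Proof of (i)]
We follow Bestvina--Mess \cite{BM,Bes}. The absolute retract $\ov\Om_P$ has dimension $m$, since it admits arbitrarily small maps into $\Om_P\cong\R^m$. Its local homology is that of $\R^m$ at points of $\Om_P$, and it vanishes at points of the $\cZ$-set $\pa P$. So $\ov\Om_P$ is a homology manifold with boundary $\pa P$, and $\pa P$ is a homology $(m-1)$-manifold by Mitchell \cite{Mit}. Homology manifolds of dimension at most $2$ are manifolds \cite[Ch.\ IX]{Wil}. By \eqref{eq:coh}, $\pa P\cong S^{m-1}$. Now apply Theorem \ref{thm:criterion}.
\end{proof}

{\it Remark.} When $m=3$ and $G$ is torsion-free, a Dahmani boundary always exists. Indeed $\Om_P/P$ is a closed $3$-manifold, and closed $3$-manifold groups have $\cZ$-structures \cite{GHP}.

\begin{proof}[Proof of (ii)]
Take $P$ from Theorem \ref{thm:nosphere}, and let $(G,\cP)$ be the pair given by Theorem \ref{thm:realize}. If $m\ge5$ then $G$ is torsion-free. All peripheral subgroups are $\CAT(0)$, so equivariant Dahmani boundaries exist by Lemma \ref{lem:blowup}. By the same lemma, $\pa P$ is an $E\cZ$-boundary in any one of them. Then $\pa P\not\cong S^{m-1}$ by Theorem \ref{thm:nosphere}, and $\pa_D(G,\cP)\not\cong\sS^{m-1}$ by Theorem \ref{thm:criterion}.
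\end{proof}

\end{document}
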